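\documentclass[a4paper, 11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Rigidity of elliptic genera via flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Wiemeler's theorem that the elliptic genus is rigid on closed \(S^1\)-manifolds with spin universal covering.
  The proof takes place on the flag bundle of the manifold, where all fixed point sets are almost complex and no orientations have to be constructed or compared.
  It does not assume the rigidity theorem for spin manifolds or any lemma from its proof.
\end{abstract}

\maketitle

\section{Introduction}
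\label{sec:introduction}

Let \(M\) be a closed, oriented manifold of even dimension with a smooth \(S^1\)-action.
For an equivariant complex vector bundle \(W\) over \(M\), let \(\sign(M,W)\in R(S^1)=\mathbb{Z}[\lambda,\lambda^{-1}]\) be the equivariant index of the signature operator with coefficients in \(W\).
The \emph{equivariant elliptic genus} of \(M\) is the series
\[
  \phi_{S^1}[M]=\sign\Big(M,\bigotimes_{i\geq 1}\Lambda_{q^i}(T_{\mathbb{C}}M)\otimes S_{q^i}(T_{\mathbb{C}}M)\Big)\in R(S^1)[[q]],
\]
where \(\Lambda_t\) and \(S_t\) are the total exterior and symmetric powers and \(T_{\mathbb{C}}M=TM\otimes\mathbb{C}\) (see \cite[Section 2]{BT} and \cite{HBJ}).
One says that it is \emph{rigid} if the coefficient of each power of \(q\) is independent of \(\lambda\).
Normalizing the genus by an invertible power series in \(q\) does not affect this property.

For spin manifolds, rigidity was predicted by Witten \cite{Witten} and established by Taubes \cite{Taubes} and by Bott and Taubes \cite{BT}.
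Later proofs are due, among others, to Liu \cite{Liu}, Rosu \cite{Rosu} and Vergne \cite{Vergne}.
An extension to manifolds with finite second homotopy group was claimed in \cite{HH}, but Amann and Dessai \cite{AD} gave counterexamples.
Wiemeler \cite{Wiemeler} then found the following extension.

\begin{theorem}[Wiemeler]
  \label{thm:main}
  If a closed, oriented \(S^1\)-manifold \(M\) of even dimension has spin universal covering, then \(\phi_{S^1}[M]\) is rigid.
\end{theorem}

Our purpose is to give a simpler proof of this theorem.
The same argument yields Wiemeler's extension of the vanishing theorem of Atiyah and Hirzebruch \cite{AH}.

\begin{corollary}[Wiemeler]
  \label{cor:ahat}
  If a closed, connected, oriented manifold \(M\) has spin universal covering and admits a non-trivial \(S^1\)-action, then \(\hat{A}(M)=0\).
\end{corollary}

To describe the simplification we first review the earlier arguments.
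Following Ochanine \cite{Ochanine}, Bott and Taubes write the genus as a sum of elliptic functions, one for each component of \(M^{S^1}\).
They cancel the poles at points of order \(k\) by transferring the computation to \(M^{\mathbb{Z}_k}\).
For this they need that \(M^{\mathbb{Z}_k}\) is orientable, and that an orientation can be chosen which gives the correct sign at every \(S^1\)-fixed component.
For even \(k\), the real subbundle of the normal bundle on which a generator of \(\mathbb{Z}_k\) acts by \(-1\) requires separate treatment.
Wiemeler proves the required orientability by a computation with Stiefel--Whitney classes, adapts the lemma of Bott and Taubes which controls the signs, and then appeals to the remainder of their proof.
Liu's proof is shorter in the spin case, but it uses twisted Dirac operators which require a spin structure on \(M\) itself.

We avoid all questions of orientation by applying the splitting principle \emph{before} taking fixed points.
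The flag bundle \(X\) of \(M\) has an invariant almost complex structure, and the pullback of \(TM\) to \(X\) is a sum of equivariant complex line bundles.
So each \(X^{\mathbb{Z}_k}\) comes with an orientation, and one formula cancels the poles for all \(k\), even or odd.
The hypothesis on \(M\) is used once, to see that a Chern number over a two-sphere is even.

Apart from this use of \(X\), which we have not seen elsewhere, the ingredients are known.
The transfer and the spheres swept out by paths come from \cite{BT}.
Rosu \cite{Rosu} and Vergne \cite{Vergne} carry out the transfer in equivariant cohomology, as we do.
On \(X\) our argument is modelled on those of Hirzebruch \cite{Hirzebruch} and Krichever \cite{Krichever} for almost complex manifolds, although what we integrate is not the elliptic class of \(X\).
Integration over flag bundles goes back to Borel and Hirzebruch \cite{BH}.
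The insight that \(w_2\) only has to vanish on two-spheres is Wiemeler's.

Section~\ref{sec:formulas} states the two results which we quote, the localization formula and the index formula.
Both hold without any spin condition.
In Section~\ref{sec:flag} we cancel the poles, and in Section~\ref{sec:genera} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:ahat}.

\section{Two formulas in equivariant cohomology}
\label{sec:formulas}

For an \(S^1\)-space \(Y\) we put \(H_{S^1}(Y)=\prod_{d\geq 0}H^d(ES^1\times_{S^1}Y;\mathbb{C})\).
Characteristic classes of equivariant bundles are taken in this ring, and \(e\) denotes the Euler class.
We have \(H_{S^1}(\mathrm{pt})=\mathbb{C}[[u]]\), where \(u\) is the first Chern class of the representation of weight one.

Let \(Y\) be a closed \(S^1\)-manifold with an invariant almost complex structure.
The fixed point sets of closed subgroups of \(S^1\) are then almost complex, with complex normal bundles.
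We always use the complex orientations.
The \emph{localization formula} \cite{AB,BV82} says that for \(\alpha\in H_{S^1}(Y)\)
\begin{equation}
  \label{eq:loc}
  \int_Y\alpha=\sum_{F}\int_F\frac{\alpha|_F}{e(\nu_F)}\quad\text{in }\mathbb{C}((u)).
\end{equation}
Here \(F\) runs through the components of \(Y^{S^1}\), and \(\nu_F\) is the normal bundle of \(F\) in \(Y\).
The left hand side lies in \(\mathbb{C}[[u]]\).

Now let \(M\) be a closed, oriented \(S^1\)-manifold of dimension \(2n\), and let \(\pm x_1,\dots,\pm x_n\) be the formal equivariant Chern roots of \(T_{\mathbb{C}}M\).
The \emph{index formula}, in the form given in \cite{BV85} and \cite[Chapter 8]{BGV}, says that
\begin{equation}
  \label{eq:index}
  \sign(M,W)|_{\lambda=e^u}=\int_M\ch(W)\prod_{j=1}^n x_j\coth(x_j/2)\quad\text{in }\mathbb{C}[[u]].
\end{equation}

\section{Localization on the flag bundle}
\label{sec:flag}

In this section \(M\) is a closed, connected, oriented \(S^1\)-manifold of dimension \(2n>0\) with spin universal covering.
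We fix a discrete subgroup \(\Gamma\subset\mathbb{C}\) and an odd meromorphic function \(h\) on \(\mathbb{C}\) with two properties:
\begin{enumerate}
\item All poles of \(h\) are simple and lie in \(\Gamma\).
\item There is a homomorphism \(\epsilon:\Gamma\rightarrow\{\pm1\}\) with \(h(x+\omega)=\epsilon(\omega)h(x)\) for all \(\omega\in\Gamma\).
\end{enumerate}
Then \(xh(x)\) is an even power series near \(0\), and we can define
\[I_h(M)=\int_M\prod_{j=1}^n x_jh(x_j)\in\mathbb{C}[[u]].\]

\begin{theorem}
  \label{thm:entire}
  \(I_h(M)\) is the Taylor series at \(0\) of an entire function which is invariant under translation by \(2\Gamma\).
\end{theorem}

Choose an invariant metric on \(M\).
Let \(P\) be the bundle of oriented orthonormal frames, let \(T=SO(2)^n\subset SO(2n)\), and let
\[\pi:X=P/T\rightarrow M\]
be the flag bundle.
It is a closed, connected \(S^1\)-manifold.
Its points are the ordered splittings of a tangent space of \(M\) into \(n\) orthogonal oriented planes, compatible with the orientation of \(M\).
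An oriented Euclidean plane is a complex line, so \(\pi^*TM\) is a sum of equivariant complex line bundles \(L_1,\dots,L_n\).
The tangent bundle along the fibers is \(V=P\times_T(\mathfrak{so}(2n)/\mathfrak{t})\), and a choice of positive roots makes it an equivariant complex vector bundle.
Hence
\begin{equation}
  \label{eq:split}
  TX\cong V\oplus L_1\oplus\dots\oplus L_n
\end{equation}
has an invariant complex structure.

On \(X\) the formal roots become the classes \(x_j=c_1(L_j)\).
The integral of \(e(V)\) over the fiber is the Euler characteristic \(\chi=2^{n-1}n!\neq 0\) of \(SO(2n)/T\).
Therefore
\begin{equation}
  \label{eq:fiber}
  \chi\cdot I_h(M)=\int_X e(V)\prod_{j=1}^n x_jh(x_j).
\end{equation}

For a component \(F\) of \(X^{S^1}\), let \(m_j(F)\in\mathbb{Z}\) be the weight of \(L_j|_F\).
Thus \(x_j|_F=y_j+m_j(F)u\), where \(y_j\in H^2(F;\mathbb{C})\) is the ordinary first Chern class of \(L_j|_F\).
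The spin condition enters only through the next lemma.

\begin{lemma}
  \label{lem:weights}
  Let \(k\geq 1\), and let \(F,F'\) be components of \(X^{S^1}\) which lie in the same component of \(X^{\mathbb{Z}_k}\).
  Then the numbers \(d_j=(m_j(F)-m_j(F'))/k\) are integers, and \(d_1+\dots+d_n\) is even.
\end{lemma}

\begin{proof}
  Take a path \(\gamma\) in \(X^{\mathbb{Z}_k}\) from \(F\) to \(F'\).
  The map
  \[(S^1/\mathbb{Z}_k)\times[0,1]\rightarrow X,\qquad (g,t)\mapsto g\gamma(t),\]
  is constant on each boundary circle.
  So it induces an equivariant map \(f:S^2\rightarrow X\), where \(S^1\) rotates \(S^2\) with weights \(k\) and \(-k\) at the poles mapped to \(F\) and \(F'\), respectively.
  By \eqref{eq:loc}, the Chern number of \(f^*L_j\) is
  \[\int_{S^2}f^*x_j=\frac{m_j(F)u}{ku}+\frac{m_j(F')u}{-ku}=d_j.\]
  Hence \(d_j\in\mathbb{Z}\), and modulo two \(\sum_j d_j\) is the value of \(w_2((\pi\circ f)^*TM)\) on \([S^2]\).
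  This value is zero because \(\pi\circ f\) lifts to the universal covering of \(M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
  If \(X^{S^1}\) is empty, then \(I_h(M)=0\) by \eqref{eq:loc} and \eqref{eq:fiber}.
  So assume that it is not.
  Over a submanifold fixed by \(H\subset S^1\), we write \(V^H\) for the subbundle of \(H\)-fixed vectors in \(V\).
  For a component \(F\) of \(X^{S^1}\) with weights \(m_j=m_j(F)\), put
  \begin{equation}
    \label{eq:local}
    \Phi_F(z)=\int_F e(V^{S^1})\prod_{m_j=0}y_jh(y_j)\prod_{m_j\neq0}h(y_j+m_jz),
  \end{equation}
  where each factor is expanded in powers of the nilpotent class \(y_j\).
  This is a finite linear combination of products of derivatives \(\prod_{m_j\neq 0}h^{(s_j)}(m_jz)\).
  So \(\Phi=\sum_F\Phi_F\) is meromorphic and invariant under \(2\Gamma\), and each of its poles has finite order in \(\mathbb{C}/\Gamma\).
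  We show that \(\Phi\) has no poles, and that its Taylor series at \(0\) is \(\chi\cdot I_h(M)\).

  Let \(z_0\in\mathbb{C}\) have order \(k\geq 1\) in the group \(\mathbb{C}/\Gamma\).
  Let \(Y\) be a component of \(X^{\mathbb{Z}_k}\) which meets \(X^{S^1}\), and let \(J\) be the set of those \(j\) for which \(\mathbb{Z}_k\) acts trivially on \(L_j|_Y\).
  Choose a component \(F\subset Y\) of \(X^{S^1}\), with weights \(m_j\).
  Then
  \[j\in J\iff k\mid m_j\iff m_jz_0\in\Gamma.\]
  By (1), the function \(h(x+m_jz_0)\) is holomorphic at \(x=0\) if \(j\notin J\), and has at most a simple pole there if \(j\in J\).
  Taking Taylor series, we therefore obtain a class
  \[\alpha=e(V^{\mathbb{Z}_k})\prod_{j\in J}x_jh(x_j+m_jz_0)\prod_{j\notin J}h(x_j+m_jz_0)\in H_{S^1}(Y).\]

  \emph{The class \(\alpha\) does not depend on the choice of \(F\subset Y\).}
  Indeed, by Lemma~\ref{lem:weights} and (2), another choice multiplies the \(j\)-th factor by \(\epsilon(kz_0)^{d_j}\), and \(\sum_jd_j\) is even.

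  So in applying \eqref{eq:loc} to \(\alpha\), we may compute the contribution of each \(F\subset Y\) using its own weights.
  By \eqref{eq:split}, the normal bundle \(\nu_F\) of \(F\) in \(Y\) has Euler class
  \[e(\nu_F)=e(V^{\mathbb{Z}_k}/V^{S^1})\prod_{j\in J,\ m_j\neq0}(y_j+m_ju).\]
  Every \(j\) with \(m_j=0\) belongs to \(J\).
  Hence, as Laurent series in \(u\),
  \[\frac{\alpha|_F}{e(\nu_F)}=e(V^{S^1})\prod_{m_j=0}y_jh(y_j)\prod_{m_j\neq0}h\big(y_j+m_j(z_0+u)\big).\]
  This is the integrand of \eqref{eq:local} at \(z=z_0+u\).
  Now \eqref{eq:loc} gives
  \begin{equation}
    \label{eq:transfer}
    \sum_{F\subset Y}\Phi_F(z_0+u)=\int_Y\alpha\in\mathbb{C}[[u]].
  \end{equation}
  Each \(F\) lies in exactly one such \(Y\).
  Summing over \(Y\) shows that \(\Phi\) is holomorphic at \(z_0\).
  Thus \(\Phi\) is entire.

  For \(z_0=0\) we have \(k=1\) and \(Y=X\), and \(\alpha\) is the integrand of \eqref{eq:fiber}.
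  In this case \eqref{eq:transfer} reads \(\Phi(u)=\chi\cdot I_h(M)\).
\end{proof}

\begin{remark}
  A main step in \cite[Section 3]{Wiemeler} is that a component \(N\) of \(M^{\mathbb{Z}_k}\) containing an \(S^1\)-fixed point \(p\) is orientable.
  We have not used this, but it also follows from Lemma~\ref{lem:weights}.

  Let \(E\subset T_pM\) be the \((-1)\)-eigenspace of a generator of \(\mathbb{Z}_k\).
  If \(E=0\), the normal bundle of \(N\) is complex, so we may assume that \(E\) and \(T_pN\) are non-zero.
  Choose an \(S^1\)-fixed flag over \(p\) with \(L_1\subset T_pN\) and \(L_2\subset E\).
  Reversing the orientations of these two planes changes the sum of the weights by \(-2m_1-2m_2\equiv k\bmod 2k\).
  By the lemma, the two flags lie in different components of \(X^{\mathbb{Z}_k}\).
  On the other hand, the centralizer of \(\mathbb{Z}_k\) in \(SO(T_pM)\) is the product of \(S(O(T_pN)\times O(E))\) with unitary groups.
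  It has two components, and the second flag is the image of the first under an element of the non-identity component.
  Parallel transport along an orientation-reversing loop in \(N\) would also lie in that component.
  The two flags could then be joined in \(X^{\mathbb{Z}_k}\), a contradiction.
\end{remark}

\section{The elliptic genus and the $\hat{A}$-genus}
\label{sec:genera}

In this section we apply Theorem~\ref{thm:entire} to two functions \(h\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume that \(M\) is connected and of positive dimension.
  For \(|q|<1\) put
  \[A(t)=(1+t^{-1})\prod_{i\geq1}(1+q^it)(1+q^it^{-1}),\qquad h_q(x)=\frac{A(e^x)}{A(-e^x)}.\]
  Explicitly,
  \[h_q(x)=\coth(x/2)\prod_{i\geq1}\frac{(1+q^ie^x)(1+q^ie^{-x})}{(1-q^ie^x)(1-q^ie^{-x})},\]
  so \(h_q\) is odd.
  Write \(I_{h_q}(M)=\sum_{d\geq 0}b_d(q)u^d\).
  For degree reasons, \(b_d(q)\) is a fixed polynomial in finitely many Taylor coefficients of \(xh_q(x)\).
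  Hence it is holomorphic for \(|q|<1\).
  If we expand each \(b_d\) in powers of \(q\), then \eqref{eq:index} becomes
  \begin{equation}
    \label{eq:genus}
    \phi_{S^1}[M]|_{\lambda=e^u}=\sum_{d\geq0}b_d(q)u^d\quad\text{in }\mathbb{C}[[u,q]].
  \end{equation}

  Now fix \(q\neq0\), and let \(\Gamma\) be the lattice \(\{x\in\mathbb{C}: e^x\in q^{\mathbb{Z}}\}\).
  The function \(A\) is holomorphic on \(\mathbb{C}\setminus\{0\}\).
  Its zeros are simple and form the set \(-q^{\mathbb{Z}}\), so \(h_q\) satisfies (1).
  Shifting the index in the product gives \(A(qt)=A(t)/(qt)\).
  Hence \(h_q(x+\log q)=-h_q(x)\).
  Since \(h_q\) depends only on \(e^x\), it satisfies (2).

  Because \(\mathbb{C}/2\Gamma\) is compact, Theorem~\ref{thm:entire} and Liouville's theorem show that \(I_{h_q}(M)\) is constant.
  This holds for all \(0<|q|<1\), so \(b_d\) vanishes identically for \(d>0\).
  By \eqref{eq:genus}, each coefficient of \(\phi_{S^1}[M]\) is a Laurent polynomial in \(\lambda\) which is constant near \(\lambda=1\).
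  It is therefore independent of \(\lambda\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ahat}]
  We may assume that \(\dim M\) is even.
  The odd function \(h(x)=1/(e^{x/2}-e^{-x/2})\) satisfies (1) and (2) with \(\Gamma=2\pi i\mathbb{Z}\), and the constant term of \(I_h(M)\) is \(\hat{A}(M)\).
  Since \(M\) is connected and the action is non-trivial, every component \(F\) of \(X^{S^1}\) has a weight \(m_j(F)\neq0\).
  Moreover, \(h\) and each of its derivatives tend uniformly to zero as \(|\operatorname{Re}x|\rightarrow\infty\).
  By \eqref{eq:local}, the same is true of \(\Phi\).
  As \(\Phi\) is entire and has period \(4\pi i\), it is bounded, and hence zero.
  So \(I_h(M)=0\).
\end{proof}

\end{document}
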